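\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\epsilon}
\newcommand{\FAIL}{\texttt{FAIL}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\setlist{itemsep=1pt,topsep=3pt}

\title{Perfect $L_p$ Sampling with Optimal Dependence on the Additive Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A perfect $L_p$ sampler reads a stream of insertions and deletions to a vector $x\in\Z^n$. Unless it fails, which it may do with probability $\delta$, it returns $i$ with probability $|x_i|^p/\|x\|_p^p$, up to an additive error $n^{-c}$. For constant $c$, Jayaram and Woodruff gave samplers using $O(\log^2 n\log\delta^{-1})$ bits for $p<2$ (with a random oracle) and $O(\log^3 n\log\delta^{-1})$ bits for $p=2$. For constant $\delta$, the best known lower bound that grows with $c$ is $\Omega(c\log n)$.

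We determine the cost of the additive error when $c$ may grow with $n$. For $0<p<2$ and constant $\delta$, the space complexity in the random oracle model is
\[\Theta\Big(\frac{c}{\log(1+c)}\,\log^2 n\Big)\]
for every error between $e^{-n}$ and $1/n$. For $p=2$ it is $\Theta(c\log^3 n)$, for every error between $e^{-n^{1/3}}$ and $1/n$ and every $\delta\in[0,1/2]$. The sampler for $p=2$ needs no random oracle and has $\poly(c\log n)$ update and query time. Both lower bounds hold for arbitrary one-pass algorithms.
\end{abstract}

\section{Introduction}

In the turnstile model, a vector $x\in\Z^n$ starts at zero and is changed by updates $x_i\leftarrow x_i+\Delta$ of either sign. An algorithm sees each update once and has far less memory than $x$ occupies. A basic task in this model is to draw a coordinate from the distribution $\pi_i=|x_i|^p/\|x\|_p^p$. Monemizadeh and Woodruff \cite{MW10} showed that for $p\le 2$ this can be done approximately in polylogarithmic space, and their bounds were improved in \cite{AKO11,JST11}. Jayaram and Woodruff \cite{JW18} then removed the relative error altogether. Their \emph{perfect} sampler still has two defects: it may fail, and its probabilities carry a small additive error. We make both explicit.

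\begin{definition}\label{def:sampler}
A \emph{$(\delta,\gamma)$-sampler for $L_p$} is a one-pass algorithm with the following guarantee. On each stream with $x\neq0$ there is a $q\le\delta$ such that the output is within total variation distance $\gamma$ of the distribution giving \FAIL{} probability $q$ and each $i\in[n]$ probability $(1-q)\pi_i$. If $x=0$, the output is \FAIL{} with probability at least $1-\gamma$.
\end{definition}

Throughout, we write $\gamma=n^{-c}$ with $c\ge1$. A sampler is perfect in the sense of \cite{JW18} if $c$ is an arbitrarily large constant. For constant $c$, the main theorem of \cite{JW18} gives the first three rows of Figure \ref{fig:results}. Its update time is polynomial in $n$. This was made polylogarithmic by Swartworth, Woodruff and Zhou \cite{SWZ25} for $p<2$, and by Woodruff and Zhou \cite{WZ26}, in expectation, for $p=2$.

Kapralov et al.\ \cite{KNP17} proved that finding any nonzero coordinate with probability $1-e^{-t}$ takes $\Omega(\min\{n,t\log^2(n/t)\})$ bits. Swartworth and Woodruff \cite{SW26} proved that linear sketches for $L_2$ sampling have dimension $\Omega(\log^2n)$. Combined with \cite{JLY26}, this gives $\Omega(\log^3n)$ bits (see \cite{WZ26}). For constant $\delta$, neither bound grows as $\gamma$ decreases. Jayaram, Woodruff and Zhou \cite{JWZ22} showed that the additive error cannot be removed for free, by proving a bound of $\Omega(\min\{n,\log(1/\gamma)\})$. These results leave room for an $L_1$ sampler with error $n^{-\log n}$ in $O(\log^2n)$ bits, and for an $L_2$ sampler with error $n^{-\log^2n}$ in $O(\log^3n)$ bits. How close to exact can a sampler of a given size be?

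\begin{figure}[t]
\centering\small
\begin{tabular}{|l|c|l|c|}\hline
Space (bits) & $p$ & Notes & Citation\\\hline
$O(\log^2n\log\delta^{-1})$ & $(0,2)$ & constant $c$, random oracle & \cite{JW18}\\
$O(\log^2n(\log\log n)^2\log\delta^{-1})$ & $(0,2)$ & constant $c$ & \cite{JW18}\\
$O(\log^3n\log\delta^{-1})$ & $2$ & constant $c$ & \cite{JW18}\\
$\Omega(\log^2n\log\frac1{\delta+\gamma})$ & all & & \cite{KNP17}\\
$\Omega(c\log n)$ & all & $\delta=1/2$ & \cite{JWZ22}\\
$\Omega(\log^3n)$ & $2$ & & \cite{SW26,JLY26}\\\hline
$O(\frac{c}{\log(1+c)}\log^2n\log\delta^{-1})$ & $(0,2)$ & random oracle & Theorem \ref{thm:small}\\
$O(c\log^3n)$ & $(0,2]$ & $\delta=0$ & Theorem \ref{thm:cascade}\\
$\Omega(\frac{c}{\log(1+c)}\log^2n)$ & $(0,2]$ & $\delta=1/2$ & Theorem \ref{thm:lbp}\\
$\Omega(c\log^3n)$ & $2$ & $\delta=1/2$ & Theorem \ref{thm:lb2}\\\hline
\end{tabular}
\caption{Bounds for $(\delta,n^{-c})$-samplers, shown for $c\ln n\le n^{1/3}$.}\label{fig:results}
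\end{figure}

\subsection{Our Contributions}

We answer this question with matching upper and lower bounds, and the answer changes at $p=2$.

For $0<p<2$, constant $\delta\in(0,1/2]$, and $e^{-n}\le\gamma\le1/n$, the complexity in the random oracle model is $\Theta(c\log^2n/\log(1+c))$ bits (Theorems \ref{thm:small} and \ref{thm:lbp}). In particular, $O(\log^2n)$ bits cannot give error $n^{-\omega(1)}$. The bound of \cite{JWZ22} is tight exactly when $\log(1/\gamma)=n^{\Omega(1)}$.

For $p=2$, every $\delta\in[0,1/2]$, and $e^{-n^{1/3}}\le\gamma\le1/n$, the complexity is
\[\Theta(c\log^3n)=\Theta(\log^2n\log(1/\gamma)),\]
with or without a random oracle (Theorems \ref{thm:cascade} and \ref{thm:lb2}). So at $p=2$ the cost is governed by $\gamma$ alone, and the factor $\log\delta^{-1}$ in \cite{JW18,WZ26} is unnecessary. The gap between $p=2$ and $p<2$ grows from $\log n$ to $\log^2n$ as the error decreases. The upper bound $O(c\log^3n)$ holds for all $p\in(0,2]$, and by \cite{KNP17} it is optimal for each of them in this range of $\gamma$ when $\delta=0$.

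\subsection{Our Techniques}

\paragraph{Case of $p<2$.} We scale coordinates by the points of a Poisson process. This is the limiting form of the duplicated exponentials of \cite{JW18}. The owner of each scaled point has law $\pi$ independently of its value, so the main danger is reporting a point whose value is actually zero. To exclude this, we recover the $\sqrt c$ largest points and subtract them. What remains is smaller than the reported point by a factor $c^{\Omega(1)}$. A wrong answer then passes each Gaussian check with probability $c^{-\Omega(1)}$, which saves the factor $\log c$. Counters must have $O(\log n)$ bits, and ordinary rounding would introduce an error of $1/\poly(n)$. We use Gaussian rounding instead, in the manner of Peikert \cite{Pei10}.

\paragraph{Case of $p=2$.} We write $|x_i|^p$ as a telescoping sum of $O(\log n)$ differences of Huber-type functions, plus a tiny remainder. A separate stage handles each difference, and has $O(\log(1/\gamma))$ counters. It stops with a small but precisely prescribed probability. If no stage stops, we return an $L_0$ sample and compensate for it in the earlier stages. The prescribed probabilities are not known to the algorithm, so we produce them with a Bernoulli factory for analytic functions, in the spirit of \cite{NP05}. Taylor expansions were used for rejection sampling in streams by \cite{WXZ25}. The inputs to the factory are cosines of counters, an estimator from \cite{KNW10} that Pettie and Wang \cite{PW24} extended to L\'evy exponents.

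\paragraph{Lower Bounds.} For $p<2$ we use geometric scales as in \cite{JST11}, and let the receiver try every guess for a scale, as in the low-error bounds of \cite{JW13}. For $p=2$ we feed the algorithm many random vectors, cancel their sum at the end, and condition on the intermediate memory states. This device comes from reductions of streaming algorithms to linear sketches \cite{HLY19}. We do not construct a sketch. Instead, Fisher information plays the part that column norms play in Gaussian lower bounds for sketches such as \cite{ANPW13}. Its total is $O(S/\log n)$ for an $S$-bit algorithm, while avoiding zero coordinates forces it to be $\Omega(\log n\log(1/\gamma))$.

\section{Preliminaries}

The exponent $p\in(0,2]$ is a fixed rational, constants may depend on it, and $n$ is large. The stream length and the update sizes are at most $\poly(n)$, so $\|x\|_\infty\le M=\poly(n)$ throughout. The upper bounds hold for every such polynomial, and the lower bounds use a fixed one. A \emph{counter} is a linear form in $x$ with integer coefficients of size $\poly(n)$. It takes $O(\log n)$ bits. In the random oracle model, a read-only random tape is not charged to the space.

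In the upper bounds, $e^{-n}\le\gamma\le1/n$ and $k=\lceil C\ln(1/\gamma)\rceil\le n^2$, for a constant $C$ chosen last. A quantity is \emph{negligible} if it is at most $n^{O(1)}e^{-\Omega(k)}$ in absolute value, with constants independent of $C$. We write $a\approx b$ if $a-b$ is negligible. For large $C$, a negligible error is below $\gamma$.

We write $z_{\mathrm{tail}(s)}$ for $z$ with its $s$ largest entries in magnitude set to zero.

\begin{fact}[Count-sketch \cite{CCF02}]\label{fact:cs}
For $z\in\R^{\poly(n)}$ there is a matrix $\Phi$ with $O(s\log n)$ rows and i.i.d.\ columns such that, with probability $1-1/n$, a median of signed entries of $\Phi z$ estimates each $z_a$ to within $\|z_{\mathrm{tail}(s)}\|_2/\sqrt s$. Hence, if each entry of $\Phi z$ is known to within $\tau$, keeping the $s$ largest estimates gives $\hat z$ with $\|z-\hat z\|_2=O(\|z_{\mathrm{tail}(s)}\|_2+\tau\sqrt s)$.
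\end{fact}

\subsection{Integer Counters}

Let $\mathcal D(\mu,v)$ be the distribution on $\Z$ with mass proportional to $e^{-(t-\mu)^2/(2v)}$ at $t$. If $D\sim\mathcal D(\mu,v)$, $v\ge k$ and $|\vartheta|\le\pi$, Poisson summation gives
\begin{equation}\label{eq:dg}
\E e^{\mathrm i\vartheta(D-\mu)}=\frac{\sum_{j\in\Z}e^{-v(\vartheta-2\pi j)^2/2}e^{-2\pi\mathrm ij\mu}}{\sum_{j\in\Z}e^{-v(2\pi j)^2/2}e^{-2\pi\mathrm ij\mu}}=e^{-v\vartheta^2/2}\pm O(e^{-k}).
\end{equation}
We truncate to $|D-\mu|\le\sqrt{2vk}$, which has a negligible effect.

\begin{lemma}\label{lem:round}
Let $B$ be a real matrix whose dimensions and entries are at most $\poly(n)$, and let $Q=\poly(n)$. With one counter per row, we can produce at query time a vector whose law is within negligible distance of $Bx+\mathcal N(0,\varsigma^2I)$, where $\varsigma^2=k(M^2+\|x\|_2^2)/Q^2$.
\end{lemma}
\begin{proof}
Draw $A_{ji}\sim\mathcal D(QB_{ji},k)$ independently and store $Ax$. At query time add $\mathcal N(0,kM^2I)$ and divide by $Q$. Consider the error in one row before the division. By \eqref{eq:dg}, its characteristic function is within $O(ne^{-k})$ of $e^{-k(M^2+\|x\|_2^2)\omega^2/2}$ for $|\omega|\le\pi/M$. For other $\omega$, both functions have modulus at most $e^{-kM^2\omega^2/2}$. By Fourier inversion the two densities differ by $O(ne^{-k})$ everywhere. The Gaussian has all but negligible mass on an interval of length $\poly(n)$, so the variation distance is negligible. The rows are independent.
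\end{proof}

The noise in Lemma \ref{lem:round} is not negligible, but its law does not depend on $B$.

\begin{lemma}\label{lem:cos}
Let $Q=\poly(n)$ and $q=kQ^2$. Let $y\in\Z^m$ with $m,\|y\|_\infty\le Q$, and let $S_1,\dots,S_m\in[1/Q,Q]$. If $Y=\sum_iD_iy_i$ with independent $D_i\sim\mathcal D(0,2q^2S_i)$, then for every $\beta\in[0,Q]$,
\[\E\cos(\beta Y/q)\approx\exp\Big(-\beta^2\sum_iS_iy_i^2\Big).\]
\end{lemma}
\begin{proof}
Apply \eqref{eq:dg} with $\vartheta=\beta y_i/q$ and multiply over $i$.
\end{proof}

\section{The Sampling Algorithm for $p<2$}\label{sec:small}

Fix $p<2$ and a large constant $C'$, and set
\[s=\lceil C'\sqrt c\,\rceil,\qquad \eps=\tfrac1{20}c^{-(1/p-1/2)/2},\qquad m=\Big\lceil\frac{k}{\ln(1/(4\eps))}\Big\rceil,\qquad \Lambda=(2n)^{1/p}M.\]
The algorithm is shown in Figure \ref{fig:small}. There are at most $\poly(n)$ points except with negligible probability. By Lemma \ref{lem:round} we may assume that the query sees $(\Phi z,\Psi z)$ plus independent $\mathcal N(0,\varsigma^2I)$ noise. Here $\varsigma$ depends only on $x$ and is as small an inverse polynomial as we like.

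\begin{figure}[ht]
\fbox{\parbox{0.97\textwidth}{\texttt{Certified Sampler}
\begin{enumerate}
\item For each $i\in[n]$, draw a Poisson process of weights $W$ on $\{\frac1{4M}\le|W|\le3\Lambda\}$ with intensity $4p|W|^{-p-1}dW$. List all points in a uniformly random order. A point $a$ with owner $i(a)$ has value $z_a=W_ax_{i(a)}$.
\item Let $\Phi$ be as in Fact \ref{fact:cs}, and let $\Psi$ have $m$ rows of i.i.d.\ standard Gaussians. Maintain the linear map $x\mapsto(\Phi z,\Psi z)$ by Lemma \ref{lem:round}.
\item At query time, compute $\hat z$ from the noisy $\Phi z$. Among points with $|\hat z_a|\in[\frac12,2\Lambda]$, let $a$ be the first that maximizes $|\hat z_a|$. If there is none, output \FAIL.
\item Let $Y$ be the noisy $\Psi z$. Output $i(a)$ if $\|Y-\Psi\hat z\|_2\le\eps\sqrt m\,|\hat z_a|$, and \FAIL{} otherwise.
\end{enumerate}}}
\caption{The sampler for $p<2$.}\label{fig:small}
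\end{figure}

\begin{lemma}\label{lem:exact}
The output is within negligible distance of a mixture of \FAIL{} and $\pi$. If $x=0$, it is \FAIL{} except with negligible probability.
\end{lemma}
\begin{proof}
Condition on $z$, $\hat z$ and $a$. These are independent of $\Psi$ and of the noise in $Y$, so $Y-\Psi\hat z\sim\mathcal N(0,(\|z-\hat z\|_2^2+\varsigma^2)I_m)$. If $\|z-\hat z\|_2>|\hat z_a|/2$, then Step 4 accepts with probability at most
\[\Pr[\chi^2_m\le4\eps^2m]\le(4e\eps^2)^{m/2}\le(4\eps)^m\le e^{-k}.\]
Otherwise $|z_a|\in\mathcal Z:=[\frac14,3\Lambda]$. So the algorithm differs with probability at most $e^{-k}$ from an ideal one that also fails whenever $|z_a|\notin\mathcal Z$. This settles the case $x=0$.

If $x_i\ne0$ and $|z|\in\mathcal Z$, then $z/x_i$ lies in the range of weights of Step 1. The pairs $(i(a),z_a)$ with $|z_a|\in\mathcal Z$ therefore form a Poisson process with intensity $|x_i|^p\cdot4p|z|^{-p-1}dz$, independent of the remaining points. This intensity is a product. Hence, given the ordered list of all values, the owners of these points are i.i.d.\ with law $\pi$. The choice of $a$ and the decision to fail depend only on that list, on $\Phi$ and $\Psi$, and on the noise. So the output of the ideal algorithm has law exactly $\pi$ when it does not fail.
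\end{proof}

\begin{lemma}\label{lem:fail}
If $x\ne0$, the algorithm fails with probability at most $1/4$.
\end{lemma}
\begin{proof}
The number of points with $|z_a|/\|x\|_p\in[1,2^{1/p}]$ is Poisson with mean $4$. So such a point exists with probability $1-e^{-4}$.

Without the restriction on $|W|$, the $j$-th largest magnitude would be $\|x\|_p(8/\Gamma_j)^{1/p}$, where $\Gamma_j$ is a sum of $j$ standard exponentials. The restriction only deletes points. With probability $0.99$ we have $\Gamma_j\ge j/2$ for all $j>s$, and then $\|z_{\mathrm{tail}(s)}\|_2=O(s^{1/2-1/p})\|x\|_p$. For large $C'$ and small $\varsigma$, Fact \ref{fact:cs} now gives $\|z-\hat z\|_2\le\eps\|x\|_p/10$ with probability $1-o(1)$.

On these events, Step 3 finds a point with $|\hat z_a|\ge\|x\|_p/2$, and $\E\|Y-\Psi\hat z\|_2^2\le m(\eps\|x\|_p/9)^2$. By Markov's inequality, Step 4 rejects with probability at most $4/81$.
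\end{proof}

\begin{theorem}\label{thm:small}
Let $0<p<2$, $0<\delta\le1/2$, and $e^{-n}\le\gamma=n^{-c}\le1/n$. In the random oracle model there is a $(\delta,\gamma)$-sampler for $L_p$ using $O\big(\frac{c}{\log(1+c)}\log^2n\log\delta^{-1}\big)$ bits.
\end{theorem}
\begin{proof}
We may assume $\delta\ge\gamma/2$, since a smaller failure probability can be charged to the additive error. Run $O(\log\delta^{-1})$ independent copies and return the first index found. Lemmas \ref{lem:exact} and \ref{lem:fail} give correctness. One copy has $O(s\log n+m)=O(c\log n/\log(1+c))$ counters.

An update recomputes the required matrix entries one at a time from the oracle, to $O(k)$ bits. This changes the laws of the integer coefficients negligibly, and $O(k)$ bits fit within the bound. The query keeps the noisy measurements, $\hat z$, and each entry of $\Psi$ it reads, to $O(\log n)$ bits. The resulting $1/\poly(n)$ perturbations are absorbed by the slack in the inequalities above. They do not affect the law of the owner, because Lemma \ref{lem:exact} allows any decision rule based on the same data.
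\end{proof}

\begin{remark}
The oracle can be traded for non-uniformity by Newman's argument \cite{New91}. The output depends only on $x$ and the random bits, and there are $2^{\poly(n)}$ pairs of an input and a set of outputs. By Hoeffding's inequality, some list of $\poly(n)/\gamma^2$ tapes preserves all their probabilities to within $\gamma$. An index into this list takes $O(k)$ bits.
\end{remark}

\section{A Sampler That Does Not Fail}\label{sec:cascade}

We now allow any $p\in(0,2]$, the main case being $p=2$. All random variables in this section are fully independent. Section \ref{sec:time} removes this assumption. Put $t_i=|x_i|^p$, and for $\theta\ge0$ define
\[H_\theta(t)=\frac{2t}{1+\sqrt{1+\theta t}},\qquad \psi(\theta)=\sum_i\big(\sqrt{1+\theta t_i}-1\big)=\frac\theta2\sum_iH_\theta(t_i).\]
As $\theta$ grows, $H_\theta(t)$ decreases from $t$ to $0$. Each stage of the sampler accounts for a small part of this decrease.

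\subsection{Coins from Noisy Samples}

A real function $f$ is \emph{$K$-tame at $\mu>0$} if it extends analytically to the disc $|\zeta-\mu|<\mu/2$ and satisfies $|f(\zeta)|\le Kf(\mu)$ there.

\begin{lemma}\label{lem:coin}
Fix a constant $K\ge1$. Let $X$ have unknown mean $\mu>0$, with $\E e^{|X|/(K\mu)}\le2$. Let $f$ be $K$-tame at $\mu$, with $f(\mu)\le3/4$. From $O(k)$ independent samples of $X$ we can flip a coin with heads probability $\approx f(\mu)$.
\end{lemma}
\begin{proof}
Let $\varrho=1/(256K)$. Replace the samples by averages of groups of constant size. By Bernstein's inequality we may then assume that $E_j=X_j/\mu-1$ satisfies $\E e^{|E_j|/\varrho}\le2$. Thus $\E E_j^2\le2\varrho^2$, and the mean of $k$ values $|E_j|$ exceeds $2\varrho$ with probability at most $(2/e^2)^k\le e^{-k}$.

Let $t$ be the mean of $k$ samples, and condition on a value with $|t/\mu-1|\le2\varrho$. For $k$ fresh samples put $V_j=X_j/t-1$, so that $|V_j|\le2|E_j|+4\varrho$. Then $|\E V_j|\le\|V_j\|_2\le8\varrho$, and the mean of the $|V_j|$ is at most $8\varrho$ with probability $1-e^{-k}$. Write $f(t(1+w))=\sum_da_dw^d$. Cauchy's estimate gives $|a_d|\le K4^df(\mu)$, so $|a_d|(8\varrho)^d\le8^{-d}f(\mu)$ for $d\ge1$.

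Let $U_d$ be the average of $\prod_{j\in A}V_j$ over the $d$-subsets $A\subseteq[k]$, and let $Z=\sum_{d=0}^ka_dU_d$. Since $\E U_d=(\mu/t-1)^d$, we have $\E Z=f(\mu)\pm8^{-k}$. Since $\|U_d\|_2\le(8\varrho)^d$, we have $\|Z\|_2=O(1)$. By Maclaurin's inequality, $|U_d|$ is at most the $d$-th power of the mean of the $|V_j|$. So with probability $1-e^{-k}$, both $Z$ and $f(\mu)$ are within $f(\mu)/7$ of $a_0$, which gives $Z\in[0,1]$. Flip a coin whose bias is $Z$ clipped to $[0,1]$. By Cauchy--Schwarz, clipping changes the mean by $O(e^{-k/2})$.
\end{proof}

\begin{lemma}\label{lem:moment}
Let $1/\poly(n)\le r\le O(1)$. There is a random counter, \emph{of rate $r$}, from which for any $1/\poly(n)\le\theta\le\poly(n)$ we obtain $X\in[-1,1]$ with $\E X\approx e^{-r\psi(\theta)}$. There is also a \emph{stable} counter, for which $\E X\approx e^{-\theta\|x\|_p^p}$.
\end{lemma}
\begin{proof}
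Let $\Sigma$ be positive stable, with $\E e^{-u\Sigma}=e^{-u^{p/2}}$; for $p=2$ this means $\Sigma=1$. For a standard Gaussian $G$, the variable $r^2/(2G^2)$ has Laplace transform $e^{-r\sqrt u}$. Keep such a value $V$ with probability $e^{-V}$, and otherwise draw again. The result has Laplace transform $e^{-r(\sqrt{1+u}-1)}$. Hence $S=V^{2/p}\Sigma$ satisfies
\[\E e^{-uS}=\exp\big(-r(\sqrt{1+u^{p/2}}-1)\big).\]
Apply Lemma \ref{lem:cos} to $y=x$ and $\beta=\theta^{1/p}$, with independent copies $S_i$ clipped to $[1/Q,Q]$ for a large polynomial $Q$. Clipping from below is negligible because $\Pr[S<1/Q]\le e\cdot\E e^{-QS}$. Clipping from above is negligible because $e^{-\beta^2Qx_i^2}\le e^{-k}$ whenever $x_i\ne0$. For the stable counter take $S=\Sigma$.
\end{proof}

\subsection{A Single Stage}

Let $\kappa(u)=\min\{u^{3p/2},u^{p/2}\}$. The next lemma prescribes the probability of returning $i$ itself, with no unknown constant of proportionality.

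\begin{lemma}\label{lem:stage}
There is a constant $\eta_0>0$ such that, for every constant $K$ and every $1/\poly(n)\le r\le\poly(n)$, some sketch with $O(k)$ counters does the following. At query time it is given a scale $1/\poly(n)\le\beta\le\poly(n)$ and functions $g,\varphi$. Put $u_i=\beta|x_i|$, and suppose that
\begin{enumerate}[label=(\alph*)]
\item $r\sum_i\min\{u_i^p,u_i^{p/2}\}\le3$;
\item if $x_i\neq0$, then $g$ is $K$-tame at $u_i$ and $g(u_i)\le\eta_0\kappa(u_i)$;
\item if $x_i\neq0$, then $\varphi$ is $K$-tame at $|x_i|$ and $\varphi(|x_i|)\le1/2$.
\end{enumerate}
The query returns at most one index, which it may mark. If $x_i\neq0$, then $i$ is returned with probability $\approx rg(u_i)$, and is returned marked with probability $\approx rg(u_i)\varphi(|x_i|)$. If $x_i=0$, then $i$ is returned with negligible probability.
\end{lemma}
\begin{proof}
\emph{The sketch.} Let $\mathrm{Enc}$ be a $\pm1$ code of length $\Theta(k)$ with $2^k$ codewords that is decodable in linear time from a constant fraction $\alpha$ of errors \cite{Spi96}. Put $C_1=\lceil15/\sqrt\alpha\,\rceil$ and $\lambda_h=r\kappa(2^{-h})$. Let $h_-$ be the least integer with $\lambda_{h_-}\le3$. Take $h_+\ge h_-$ with $2^{h_+}\beta\ge2C_1\sqrt{1+k}$ for all allowed $\beta$. Both are $O(\log n)$ in absolute value. By (a), $r\kappa(u_i)\le3<\lambda_{h_--1}$, and so
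\begin{equation}\label{eq:ends}
2^{h_--1}u_i<1\quad\text{and}\quad2^{h_+}u_i\ge2C_1\sqrt{1+k}\qquad\text{if }x_i\ne0.
\end{equation}

For each $i$ and each level $h\in[h_-,h_+]$, create $\mathrm{Poisson}(\lambda_h)$ \emph{copies} $a$, each of value $z_a=\beta2^hx_i$. Capping these numbers at $k$ has a negligible effect, so each copy has a label $(i,h,j)$ with $j\le k$. Unused labels have value $0$. The sketch has three independent parts, given the copies.
\begin{itemize}
\item For each position $l$ of the code, it stores $\sum_a\sigma_{l,a}z_a$ and $\sum_a\sigma_{l,a}\mathrm{Enc}(a)_lz_a$, with random signs $\sigma_{l,a}$.
\item It stores $O(k)$ \emph{test} counters $\sum_a\sigma_{l,a}z_a$ with fresh signs.
\item It stores $O(k)$ \emph{calibration} counters, described next.
\end{itemize}
The common factor $\beta2^{h_-}$ is applied only at query time, so the coefficients are integers.

\emph{Calibration.} For a family of values $z_b$, put $N=\sum_bz_b^2$ and
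\begin{equation}\label{eq:Nhat}
\hat N=\frac1{2k}\sum_{l=1}^k\Big(\sum_b(\sigma_{l,b}-\sigma'_{l,b})z_b\Big)^2,
\end{equation}
with random signs $\sigma,\sigma'$. Let $P=\E e^{-\hat N}$, where the family consists of all copies and is itself random. By Jensen's inequality and the Laplace transform of a Poisson variable,
\[P\ge\E e^{-N}\ge\exp\Big(-\sum_{i,h}\lambda_h\min\{1,(2^hu_i)^p\}\Big).\]
We have $\lambda_h=r2^{-ph-p|h|/2}\le r2^{-ph/2}$. The first form bounds the sum over $h$ by $O(ru_i^p)$, and the second bounds it by $O(ru_i^{p/2})$. By (a), $P\ge P_0$ for a constant $P_0>0$ depending only on $p$.

Each calibration counter draws its own copies and signs. Up to the factor $\beta2^{h_-}$, the $k$ inner sums in \eqref{eq:Nhat} form an integer vector $y$ that is linear in $x$. We store only the single combination $Y$ of Lemma \ref{lem:cos}, with all $S_l=1$. Its cosine at scale $\beta2^{h_-}/\sqrt{2k}$ has mean $\approx P$.

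\emph{The query.} Multiply the two counters at each code position, take signs, and decode a label $a=(i,h,j)$. If this gives no label, return nothing. Write $z=z_a$ and $N=\sum_{b\ne a}z_b^2$. Multiplying the test counters by the signs of $a$ gives samples $z+\sum_{b\ne a}\sigma_bz_b$. Run the following test, with fresh samples in each step.
\begin{enumerate}
\item From the differences of $k$ pairs of samples, form $\hat N$ as in \eqref{eq:Nhat} for the family $b\neq a$. Reject if $\hat N>k$. Put $T=C_1\sqrt{1+\hat N}$.
\item Let $S_1,S_2$ each be the mean of $k$ samples. Put $U=(3S_1+S_2)/4$ and $U'=(3S_1-S_2)/4$. Reject unless $|U'|<T\le|U|$.
\item Apply Lemma \ref{lem:coin} to samples multiplied by $\mathrm{sign}(U)$, and pass with probability
\[f(|z|)=\frac{2e^{-\hat N}}{P_0}\cdot\frac{g(2^{-h}|z|)}{\kappa(2^{-h})}.\]
\item Apply Lemma \ref{lem:coin} to the calibration counters, and pass with probability $P_0/(2P)$.
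\item Return $i$. As in Step 3, mark it with probability $\varphi(|z|/(\beta2^h))$.
\end{enumerate}

\emph{The test on a fixed label.} Fix the copies and a label $a$. The samples are then i.i.d., and the law of $\hat N$ does not involve $z$. The variable $\hat N$ is a mean of $k$ nonnegative terms with mean $N$ and second moment at most $3N^2$. So $\Pr[\hat N<N/2]\le e^{-k/24}$. Condition on a value $\hat N\in[N/2,k]$, which gives $\sqrt N\le T/10$.

By symmetry of the noise, $U-z$ and $U'-z/2$ have the same law, and this law does not involve $z$. Let $\xi$ have that law, and put $R(w)=\Pr[|w+\xi|\ge T]$. By Hoeffding's inequality, both errors are at most $T/10$ except with negligible probability. In that case $|U'|\ge T$ implies $|U|\ge T$. Therefore
\begin{equation}\label{eq:tele}
\Pr[\text{Step 2 passes}]\approx R(|z|)-R(|z|/2).
\end{equation}
In the same case, passing implies $0.9T\le|z|\le2.2T$ and $\mathrm{sign}(U)=\mathrm{sign}(z)$. Labels outside this range, including those with $z=0$, are thus accepted with negligible probability.

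Inside this range $N\le z^2$, so the samples satisfy the moment condition of Lemma \ref{lem:coin}. Also $\kappa(2^{-h}|z|)\le|z|^3\kappa(2^{-h})$, so (b) gives $f(|z|)\le2\eta_0e^{-\hat N}(2.2T)^3/P_0$. This is at most $1/2$ for a small constant $\eta_0$, so Lemma \ref{lem:coin} applies in Steps 3 to 5. Moreover $z^2\ge4N/\alpha$. By Chebyshev's inequality, each code position then agrees with $\mathrm{Enc}(a)$ with probability at least $1-\alpha/2$, independently. So the decoder finds $a$ except with negligible probability. It follows that, up to negligible error, the probability of returning $i$ is the sum of the acceptance probabilities of the copies of $i$.

\emph{Summing over copies.} If $L\sim\mathrm{Poisson}(\lambda)$, then $\E[L\,\phi(L-1)]=\lambda\E\phi(L)$ for bounded $\phi$. So level $h$ contributes $\lambda_h$ times the acceptance probability of one extra copy at that level, where the other copies have the law of the whole family. That law does not depend on $h$. Fix the other copies and $\hat N\in[N/2,k]$. Since $\lambda_hf(2^hu_i)=2rg(u_i)e^{-\hat N}/P_0=O(1)$, equations \eqref{eq:tele} and \eqref{eq:ends} show that the levels together contribute
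\[\approx\frac{rg(u_i)e^{-\hat N}}{P}\sum_{h=h_-}^{h_+}\big(R(2^hu_i)-R(2^{h-1}u_i)\big)\approx\frac{rg(u_i)e^{-\hat N}}{P}.\]
If $\hat N>k$, the test rejects and the right side is negligible. Taking expectations gives $rg(u_i)$. Step 5 contributes the factor $\varphi(|x_i|)$ at every level.
\end{proof}

\subsection{The Cascade}

Let $\eps>0$ now be a small rational constant, and put $r_\ell=\eps^{-1}e^{-\eps(\ell-1)}$. Let $J=O(\log n)$ be the first index with $r_J\le1/(2000nM^p)$. Assume $x\neq0$ for the moment.

\begin{lemma}\label{lem:guide}
For each $\ell\le J$, a \emph{guide} of $O(k)$ counters yields $\theta_\ell=\beta_\ell^p$ with $|\ln(r_\ell\psi(\theta_\ell))|\le\eps/3$, except with negligible probability. The scale $\beta_\ell$ lies in a fixed set of $O(\log n)$ rationals. If all guides succeed, then $e^{-4\eps}\le\theta_{\ell-1}/\theta_\ell<1$ for $\ell\ge2$, and $\theta_J\ge10^6M^p$.
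\end{lemma}
\begin{proof}
The derivative of $\ln\psi$ with respect to $\ln\theta$ lies in $[1/2,1]$. The solution of $r_\ell\psi(\theta)=1$ lies between $1/\poly(n)$ and $\poly(n)$. Let $\beta$ range over the powers of $1+\eps/100$ covering this interval. Averaging $O(k)$ counters of rate $r_\ell$ estimates every $e^{-r_\ell\psi(\beta^p)}$ to within $\eps/100$. Choose the $\beta$ whose estimate is closest to $1/e$. Some true value is within $\eps/100$ of $1/e$, so the chosen true value is within $3\eps/100$. This gives the first claim.

It follows that $\psi(\theta_\ell)/\psi(\theta_{\ell-1})\in[e^{\eps/3},e^{5\eps/3}]$, which gives the second claim. The third follows from $1/(2r_J)\le\psi(\theta_J)\le n\sqrt{\theta_JM^p}$.
\end{proof}

We also need the usual $L_0$ sampler \cite{JST11}, with negligible error. Give each $i$ a level equal to the number of leading heads in $\lceil\log_2n\rceil$ coin flips. For each level store the $2k$ sums $\sum x_ii^j$, $0\le j<2k$, over its coordinates, modulo a prime of size $\poly(n)$ exceeding $n+2M$. These sums determine any $k$-sparse vector. The highest level that meets the support of $x$ contains more than $k$ support elements with probability $O(2^{-k}\log n)$. Otherwise it is the highest level with a nonzero sum, and we recover its support elements and choose one uniformly. By symmetry the result is uniform on the support, up to negligible error. If all sums vanish, we declare $x=0$ and output \FAIL.

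Put $\theta_0=0$, $w_\ell=r_\ell\theta_\ell/2$ for $\ell\ge1$, and $w_0=w_1$. Let $F_\ell=\sum_iH_{\theta_\ell}(t_i)$ and $y_\ell=w_\ell F_\ell$. Thus $y_\ell=r_\ell\psi(\theta_\ell)$ for $\ell\geq1$, and $y_0=w_0\|x\|_p^p$. Define
\[g_\ell(u)=\frac{4w_{\ell-1}}{r_\ell}\big(H_{\theta_{\ell-1}}-H_{\theta_\ell}\big)(u^p/\theta_\ell),\qquad
\varphi(\zeta)=\frac{1/4-H_{\theta_J}(\zeta^p)}{\zeta^p-H_{\theta_J}(\zeta^p)}.\]
The algorithm is shown in Figure \ref{fig:cascade}. All guides and stages are independent.

\begin{figure}[ht]
\fbox{\parbox{0.97\textwidth}{\texttt{Cascade Sampler}
\begin{enumerate}
\item For $\ell=1,\dots,J$:
\begin{enumerate}
\item Query the sketch of Lemma \ref{lem:stage} with rate $r_\ell$, scale $\beta_\ell$, and functions $g_\ell,\varphi$.
\item Flip a coin of bias $1/(4y_{\ell-1})$ by Lemma \ref{lem:coin}, using $O(k)$ counters of rate $r_{\ell-1}$ (stable counters if $\ell=1$).
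\item If an index was returned and the coin shows heads, leave the loop with that index.
\end{enumerate}
\item If the loop was left with an unmarked index, output it. Otherwise output an $L_0$ sample.
\end{enumerate}}}
\caption{The sampler with $\delta=0$.}\label{fig:cascade}
\end{figure}

\begin{lemma}\label{lem:cascade}
The output of the \texttt{Cascade Sampler} is within negligible distance of $\pi$.
\end{lemma}
\begin{proof}
Condition on successful guides. We first check the hypotheses of Lemma \ref{lem:stage}. Condition (a) follows from $\min\{v,\sqrt v\}\le(1+\sqrt2)(\sqrt{1+v}-1)$. For (b), put $v=u^p$ and $\rho=\theta_{\ell-1}/\theta_\ell$. Then
\[g_\ell(u)=\frac{4(w_{\ell-1}/w_\ell)(1-\rho)\,v^2}{(\sqrt{1+v}+\sqrt{1+\rho v})(1+\sqrt{1+v})(1+\sqrt{1+\rho v})}.\]
On the disc $|u-u_i|<u_i/2$ we have $|\arg v|\le\pi/3$, and $|v|$ is within a factor $4$ of $u_i^p$. Positive combinations and square roots stay in this sector, so each factor changes in modulus by at most an absolute constant. Thus $g_\ell$ is tame, with $K$ independent of $\eps$.

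For $\ell\ge2$ we have $1-\rho\le4\eps$ and $w_{\ell-1}/w_\ell\le2$, and the denominator is at least $\frac12\max\{1,v^{3/2}\}$. Hence $g_\ell\le64\eps\kappa$. For $\ell=1$, condition (a) gives $u_i^p\le3\eps$, so $g_1(u_i)\le u_i^{2p}/2\le\sqrt\eps\,\kappa(u_i)$. So (b) holds for small $\eps$.

For (c), on the disc about $|x_i|\ge1$ we have $|H_{\theta_J}(\zeta^p)|\le2\sqrt{|\zeta|^p/\theta_J}\le0.003$ and $|\zeta^p|\ge t_i/4\geq1/4$. So $\varphi$ is tame, and $0<\varphi(|x_i|)\le1/4$.

Every $y_\ell$ lies in $[0.9,1.1]$. For $y_0$ this holds because $\theta_1t_i\le3\eps$ gives $1\le F_0/F_1\le1+\eps$. By Lemma \ref{lem:moment}, the counters in Step 1(b) give samples with mean $\mu\approx e^{-y_{\ell-1}}$. The function $1/(4\ln(1/\mu))$ is tame there, so the coin is correct up to negligible error.

Therefore, if stage $\ell$ is reached, the loop is left there with index $i$ with probability
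\[\approx\frac{r_\ell g_\ell(u_i)}{4y_{\ell-1}}=\frac{H_{\theta_{\ell-1}}(t_i)-H_{\theta_\ell}(t_i)}{F_{\ell-1}}.\]
The loop continues with probability $\approx F_\ell/F_{\ell-1}$, so stage $\ell$ is reached with probability $\approx F_{\ell-1}/F_0$. Summing over $\ell$, an index $i$ in the support is output unmarked with probability
\[\approx\frac{t_i-H_{\theta_J}(t_i)}{F_0}\big(1-\varphi(|x_i|)\big)=\frac{t_i-1/4}{F_0}.\]
The $L_0$ sampler is used with the remaining probability, which is $\approx\|x\|_0/(4F_0)$. It adds $\approx1/(4F_0)$ to each index in the support. The total is $\approx t_i/F_0=\pi_i$.
\end{proof}

\section{Time and Space Complexity}\label{sec:time}

The \texttt{Cascade Sampler} has $O(k\log n)$ counters, which occupy $O(k\log^2n)$ bits. We show that its arithmetic and its random bits fit in the same space.

\subsection{Update and Query Time}

Each counter coefficient is built from $\poly(k)$ scalar random variables. Poisson variables are drawn by inversion. Gaussian and positive stable variables are elementary functions of uniform variables \cite{Kan75}. The variable $V$ of Lemma \ref{lem:moment} is drawn by rejection, and so is $\mathcal D(0,v)$, starting from the uniform law on its truncated range. We use $O(k)$ bits of precision and at most $\poly(k)$ trials. The law of $\mathcal D(0,v)$ is $\poly(n)$-Lipschitz in $v$, so the laws of the integer coefficients change negligibly. Each variable thus reads a fixed segment of $\poly(k)$ random bits once, in $O(k\log n)$ space.

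Steps 1 and 2 of the test in Lemma \ref{lem:stage} are exact rational comparisons after squaring. In Lemma \ref{lem:coin} it suffices to compute $Z$ to within $e^{-k}$ when the mean of the $|V_j|$ is at most $8\varrho$. We obtain each $a_d$ by discrete Fourier inversion of $f(t(1+w))$ at $O(k)$ points of the circle $|w|=1/8$. We obtain each $\binom kdU_d$ by discrete Fourier inversion of $\prod_j(1+wV_j)$ on the unit circle. All these quantities are $e^{O(k)}$, so $O(k)$ bits of precision suffice, and the terms can be added one at a time. The $L_0$ sampler decodes by the Berlekamp--Massey algorithm and randomized root finding, stopped after $\poly(k)$ steps. If a subroutine breaks down, which has negligible probability, we output an arbitrary index.

\subsection{Derandomizing the Algorithm}

\begin{fact}[Nisan \cite{Nis92}]\label{fact:nisan}
For $S\ge\log n$, there is a generator with seed length $O(S\log n)$ whose $\poly(n)$ output bits fool, with error $2^{-S}$, every program with $S$ bits of memory that reads them once in order. Each output bit is computable in time $\poly(S)$ and space linear in the seed.
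\end{fact}

Applying this to the whole sketch would lose a factor $\log n$. We apply it to each guide and each stage separately, and call these $2J$ pieces \emph{modules}. We then recycle the seed between modules, as in \cite{INW94}. Coins flipped at query time are fresh and need not be stored.

\begin{lemma}\label{lem:derand}
The \texttt{Cascade Sampler} can be run from a seed of $O(k\log^2n)$ bits, with a negligible change in its output law.
\end{lemma}
\begin{proof}
Fix $x$ and a module. The query reads only its counters and, for a stage, the $O(k)$ test signs of one label determined by those counters. Call this information the \emph{view}. It takes $2^{O(k\log n)}$ values.

Lay out the module's tape as follows. The copies and their signs are grouped by the pair $(i,h)$. Every other counter has its own segment, and the segment of a calibration counter begins with its $k$ multipliers $D_l$. For a fixed value of the view, the decoded label is fixed. So a program with $O(k\log n)$ bits can check in one pass over the tape whether the view has that value. Apply Fact \ref{fact:nisan} with $S$ a large multiple of $k\log n$, and sum over all values. The law of the view changes negligibly, and the seed has $O(k\log^2n)$ bits.

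Order the modules as guide $J$, guide $1$, stage $1$, guide $2$, stage $2$, and so on. Between modules the query remembers only three scales or an outcome, so it has $O(n)$ states. Let the first seed $\omega_1$ be uniform, and put $\omega_{j+1}=\omega_j\oplus b_j$. Here the $b_j$ are independent $e^{-k}$-biased strings, each generated from $O(k)$ bits \cite{NN93}. For $[0,1]$-valued functions $\phi,\phi'$, Parseval's identity gives
\[|\E\,\phi(\omega_j)\phi'(\omega_j\oplus b_j)-\E\phi\cdot\E\phi'|\le e^{-k}.\]
Take $\phi(\omega)$ to be the probability of a given state after module $j$, conditioned on $\omega_j=\omega$. Take $\phi'$ to be a transition probability of module $j+1$ out of that state. Summing over pairs of states, each module adds negligible error compared with independent seeds. The strings $b_j$ cost $O(k\log n)$ bits in total.

The $L_0$ sampler has its own seed. Its probability of returning $i$ is determined, up to negligible error, by the joint law of two quantities: the number of support elements at the highest occupied level, and whether $i$ is among them. Both are computable in one pass with $O(\log n)$ bits. So Fact \ref{fact:nisan} applies with $S=O(k)$.
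\end{proof}

Lemmas \ref{lem:cascade} and \ref{lem:derand} and the time bounds above give the following.

\begin{theorem}\label{thm:cascade}
Let $0<p\le2$ and $e^{-n}\le\gamma\le1/n$. There is a $(0,\gamma)$-sampler for $L_p$ that uses $O(\log^2n\log(1/\gamma))$ bits, including its random seed. Its worst-case update and query times are $\poly(\log(1/\gamma))$.
\end{theorem}

\section{Lower Bounds}

In this section $k=\ln(1/\gamma)$. We fix a $(1/2,\gamma)$-sampler with $S$ bits of memory, and let $\omega$ denote all its random bits, including any oracle. We use two properties, valid for every stream chosen independently of $\omega$. The output lies in a set $A$ with probability at least $\pi(A)/2-\gamma$. The output is a zero coordinate with probability at most $\gamma$.

\subsection{A Bound for Every $p$}

\begin{theorem}\label{thm:lbp}
Let $0<p\le2$ and $e^{-n}\le\gamma=n^{-c}\le1/n$. Every $(1/2,\gamma)$-sampler for $L_p$ uses $\Omega\big(\frac{c}{\log(1+c)}\log^2n\big)$ bits, even with a random oracle.
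\end{theorem}
\begin{proof}
Suppose first that $c\le n^{1/4}$. Put $s=\lceil c\rceil$, $b=\lfloor n^{1/4}\rfloor$, $\beta=\lceil(10s)^{1/p}\rceil$ and $J=\lceil\log n/\log\beta\rceil$. Take disjoint blocks of $b$ coordinates, indexed by $(j,t)\in[J]\times[s]$. In each block choose a uniform coordinate $V_{j,t}$ and add $\beta^{j-1}$ to it. Let $\mathcal M$ be the resulting memory state, and let $V_{>j}$ denote the choices at scales above $j$.

We predict $V_{j,t}$ from $\mathcal M$, $\omega$ and $V_{>j}$. For each of the $b^{s-1}$ guesses for the other blocks of scale $j$, continue the stream from $\mathcal M$ as follows. Delete the scales above $j$, subtract $\beta^{j-1}$ at the guessed coordinates, and query. Predict the first answer that lies in block $(j,t)$.

In every continuation, $V_{j,t}$ is the only nonzero coordinate of its block. So some answer in that block is wrong with probability at most $b^{s-1}\gamma=o(1)$. For the correct guess, the rest of the vector has at most $s/(\beta^p-1)\le1/9$ times the mass of $V_{j,t}$. That query returns $V_{j,t}$ with probability at least $0.45-\gamma$. Hence the prediction is right with probability at least $0.4$.

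Fano's inequality gives $I(V_{j,t};\mathcal M\mid\omega,V_{>j})\ge0.4\log_2b-1$ bits. The $V_{j,t}$ are independent, so the chain rule gives $S\ge Js(0.4\log_2b-1)$, as required.

If $c>n^{1/4}$, the claimed bound is $\Omega(k)$, which is the bound of \cite{JWZ22}. It also follows from the same argument with $J=1$, $b=64$ and $s=\lfloor k/100\rfloor$.
\end{proof}

\subsection{A Stronger Bound for $p=2$}

Let $p=2$ and $\ln n\le k\le n^{1/3}$. We may assume $S\le k\ln^2n$. Entropies are now in nats. Put $R=n^4$ and $Q=n^{10}$, and let $X_0,\dots,X_R$ be independent and uniform on $\{0,\dots,Q-1\}^n$. To present a vector $x$, we feed the algorithm $X_0,\dots,X_R$ and then $x-\sum_tX_t$, each as $n$ updates.

Let $Z$ consist of $\omega$ and the memory states after each of $X_0,\dots,X_R$. It does not depend on $x$. Fixing $Z$ constrains each $X_t$ separately, through the states just before and just after it. So the $X_t$ are independent given $Z$, and
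\begin{equation}\label{eq:entropy}
H(X_t\mid Z)\ge n\ln Q-S.
\end{equation}
The output is $f_Z(x-\sum_tX_t)$ for a deterministic function $f_Z$.

Let $\sigma\in[n,n^2]$, $w=\sigma\sqrt R$ and $W=2\lceil w/2\rceil$. Let $G_1,\dots,G_R$ be standard Gaussian vectors, and let $G_0$ be uniform on $\{0,\dots,W-1\}^n$, all independent. Put $U_0=G_0-X_0$, and $U_t=\sigma G_t-X_t$ for $t\ge1$. For each value of $Z$, define under the conditional law
\[\mathcal J_{t,i}=\E\big[\E[G_{t,i}\mid U_t]^2\big],\qquad\mathcal J_i=\frac1R\sum_{t=1}^R\mathcal J_{t,i},\qquad\mathcal I_i=I(G_{0,i};U_0).\]

\begin{lemma}\label{lem:budget}
There is a fixed $\sigma\in[n,n^2]$ with $\E_Z\sum_i\mathcal J_i\le(S+2)/\ln n$ and $\E_Z\sum_i\mathcal I_i\le S+1$.
\end{lemma}
\begin{proof}
For every $t\geq0$, each coordinate of $\lfloor-U_t\rfloor$ has entropy at most $\ln Q+1/n$. Indeed, its residue modulo $Q$ has entropy at most $\ln Q$, and its quotient has expected absolute value $O(n^{-6})$. Hence $H(U_0\mid Z)\le n\ln Q+1$. For $t\ge1$, the same bound holds for the differential entropy $h(U_t\mid Z)$. The coordinates of $G_0$ are independent, so \eqref{eq:entropy} gives
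\[\E_Z\sum_i\mathcal I_i\le I(G_0;U_0\mid Z)=H(U_0\mid Z)-H(X_0\mid Z)\le S+1.\]

Let $t\ge1$. Splitting $U_t$ into integer and fractional parts gives $h(U_t\mid Z)\ge H(X_t\mid Z)+h(\sigma G_t\bmod1)$. Each coordinate of $\sigma G_t\bmod1$ has density at most $1+1/\sigma$, so $h(U_t\mid Z)\ge n\ln Q-S-1$. Thus $h(U_t\mid Z)$ grows by at most $S+2$ as $\sigma$ goes from $n$ to $n^2$.

The score of $U_t$ is $-\E[G_t\mid U_t]/\sigma$. De Bruijn's identity \cite{CT06} therefore says that the derivative of $h(U_t\mid Z)$ with respect to $\ln\sigma$ is $\E_Z\sum_i\mathcal J_{t,i}$. Averaging over $t$ and over $\ln\sigma$ proves the first bound.
\end{proof}

Fix this $\sigma$. The next lemma shows that $\mathcal J_i$ controls rare events under a large shift of coordinate $i$. The shift is divided among $R$ independent pieces, each small enough to be governed by Fisher information.

\begin{lemma}\label{lem:shift}
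Fix $Z$, and let $U=\sum_{t=1}^RU_t$. For $0\le a\le10\sqrt n$ and every measurable $\mathcal A\subseteq\R^n$,
\[\Pr[U\in\mathcal A]\ge\tfrac12e^{-2a^2\mathcal J_i}\Pr[U+awe_i\in\mathcal A]^2.\]
\end{lemma}
\begin{proof}
Put $\eps=a/\sqrt R$. Shifting every $U_t$ by $\eps\sigma e_i$ shifts $U$ by $awe_i$. The likelihood ratio of the shifted $U_t$ is $L_t=\E[e^{\eps G_{t,i}-\eps^2/2}\mid U_t]$. For a standard Gaussian $G$,
\[\E(e^{\eps G-\eps^2/2}-1-\eps G)^2=e^{\eps^2}-1-\eps^2\le\eps^4.\]
Conditional expectation contracts $L_2$ norms and $\E L_t=1$, so $\E L_t^2\le1+2\eps^2\mathcal J_{t,i}+2\eps^4$. By independence,
\[\E\prod_tL_t^2\le\exp(2a^2\mathcal J_i+2a^4/R)\le2e^{2a^2\mathcal J_i}.\]
The claim follows from Cauchy--Schwarz.
\end{proof}

We must also make a coordinate exactly zero, and this is the purpose of $U_0$.

\begin{lemma}\label{lem:absorb}
Fix $Z$ and $i$. Let $\bar K$ be the law of $U_0$. For $b\in\Z$, let $K_b$ be its law when $G_{0,i}$ is replaced by $b$. Then $\TV(K_b,\bar K)=O\big((1+|b|/W)\sqrt{\mathcal I_i}\big)$.
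\end{lemma}
\begin{proof}
By Pinsker's inequality, the average of $\TV(K_j,\bar K)$ over $0\le j<W$ is at most $\sqrt{\mathcal I_i}$. The laws $K_j$ are translates of one another, so $\rho(b)=\TV(K_j,K_{j+b})$ does not depend on $j$. The function $\rho$ is even and subadditive. For $0\le b\le W/2$, average the triangle inequality through $\bar K$ over $0\le j<W/2$. This gives $\rho(b)\le4\sqrt{\mathcal I_i}$. Now use subadditivity and $\TV(K_b,\bar K)\le\max_{0\le j<W}\rho(b-j)$.
\end{proof}

\begin{lemma}\label{lem:levels}
For every integer $1\le s\le n^{1/10}$, we have $\E_Z\,\big|\{i:\mathcal J_i>ks/(1000n)\}\big|\ge n/(4s)$.
\end{lemma}
\begin{proof}
Let $A$ be a uniform $s$-subset of $[n]$, independent of everything else. Put $a=10\sqrt{n/s}$ and
\[x=\Big\lfloor aw\mathbf 1_A+\sigma\sum_{t=1}^RG_t\Big\rfloor+G_0.\]
Let $x^{(i)}$ be $x$ with coordinate $i$ set to zero. Given $Z$ and $A$, let $\alpha_i$ be the probability of output $i$ when $x$ is presented. Let $\nu_i$ be the probability of output $i$ when $x^{(i)}$ is presented.

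The vector $aw\mathbf 1_A$ has norm $10w\sqrt n$. The rest of $x$ has norm at most $2.1w\sqrt n$ with probability $1-o(1)$, and then $\pi(A)\ge0.9$. Hence $\E\sum_{i\in A}\alpha_i\ge0.4$. So with probability at least $0.3$, some $i\in A$ has $\alpha_i\ge1/(10s)$. We also have $\E\sum_{i\in A}\nu_i\le se^{-k}$ and $\E\sum_{i\in A}\mathcal I_i\le s(S+1)/n$. By Markov's inequality, with probability at least $1/4$ over $(Z,A)$ there is an $i\in A$ with
\begin{equation}\label{eq:good}
\alpha_i\ge\frac1{10s},\qquad\nu_i\le100se^{-k},\qquad\mathcal I_i\le\frac{100s(S+1)}n.
\end{equation}
We claim that such an $i$ has $a^2\mathcal J_i>k/10$, that is, $\mathcal J_i>ks/(1000n)$. The lemma follows from this claim by a union bound, because $A$ is independent of $Z$.

Fix $Z$, $A$ and $i$ satisfying \eqref{eq:good}, and suppose that $a^2\mathcal J_i\le k/10$. Define
\[F(u)=\Pr_{U_0\sim\bar K}\big[f_Z(\lfloor aw\mathbf 1_{A\setminus\{i\}}+u\rfloor+U_0)=i\big],\qquad\mathcal A=\Big\{u:F(u)\ge\frac1{20s}\Big\}.\]
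The $X_t$ are integer vectors, so $\alpha_i=\E F(U+awe_i)$. Hence $\Pr[U+awe_i\in\mathcal A]\ge1/(20s)$. Lemma \ref{lem:shift} gives $\Pr[U\in\mathcal A]\ge e^{-k/5}/(800s^2)$.

Let $b=-\lfloor\sigma\sum_{t\geq1}G_{t,i}\rfloor$. Then $|b|\le2w\sqrt k+1$ except with probability $2e^{-2k}$. The vector $x^{(i)}$ is obtained from the formula for $x$ by removing $i$ from $A$ and replacing $G_{0,i}$ by $b$. Condition on $X_t$ and $G_t$ for all $t\geq1$. These determine $U$ and $b$, and they are independent of $(X_0,G_0)$ given $Z$. The probability of output $i$ on $x^{(i)}$ is then at least $F(U)-\TV(K_b,\bar K)$.

When $|b|\le2w\sqrt k+1$, Lemma \ref{lem:absorb} and \eqref{eq:good} give
\[\TV(K_b,\bar K)=O(\sqrt{k\mathcal I_i})=O(\sqrt s\,n^{-1/6}\ln n)=o(1/s).\]
Therefore
\[\nu_i\ge\Big(\frac{e^{-k/5}}{800s^2}-2e^{-2k}\Big)\frac1{40s}.\]
Since $s^4\le n^{0.4}\le e^{0.4k}$, this exceeds $100se^{-k}$ for large $n$, contradicting \eqref{eq:good}.
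\end{proof}

\begin{theorem}\label{thm:lb2}
Let $e^{-n^{1/3}}\le\gamma\le1/n$. Every $(1/2,\gamma)$-sampler for $L_2$ uses $\Omega(\log^2n\log(1/\gamma))$ bits, even with a random oracle.
\end{theorem}
\begin{proof}
Let $s$ range over the powers of two up to $n^{1/10}$, and put $\tau_s=ks/(1000n)$. These thresholds double at each step, so $\sum_s\tau_s\mathbf 1[\mathcal J_i>\tau_s]\le2\mathcal J_i$. By Lemmas \ref{lem:budget} and \ref{lem:levels},
\[\frac{S+2}{\ln n}\ge\E_Z\sum_i\mathcal J_i\ge\frac12\sum_s\tau_s\cdot\frac n{4s}=\Omega(k\log n).\qedhere\]
\end{proof}

\section{Conclusion}

With constant failure probability, additive error $n^{-c}$ costs $\Theta(c\log^2n/\log(1+c))$ bits for $p<2$ and $\Theta(c\log^3n)$ bits for $p=2$. At $p=2$ the failure probability has no effect on the space. Our lower bound there stops at $\gamma=e^{-n^{1/3}}$, although the upper bound continues to $e^{-n}$.

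Two questions remain for $p<2$. First, the complexity is now known when $\delta$ is constant, when $c$ is constant and $\delta\ge1/\poly(n)$, and when $\delta=0$ with $\gamma$ in the range of Theorem \ref{thm:lb2}. We have not determined the full trade-off when $c$ and $1/\delta$ both grow. Second, the sampler of Theorem \ref{thm:small} takes polynomial time per update, and it needs either a random oracle or non-uniform advice. We do not know an explicit sampler with the same space and $\poly(\log(1/\gamma))$ update time over the whole range of $\gamma$.

\begin{thebibliography}{ANPW13}\small
\bibitem[AKO11]{AKO11} A. Andoni, R. Krauthgamer, K. Onak. Streaming algorithms via precision sampling. FOCS 2011.
\bibitem[ANPW13]{ANPW13} A. Andoni, H. Nguyen, Y. Polyanskiy, Y. Wu. Tight lower bound for linear sketches of moments. ICALP 2013.
\bibitem[CCF02]{CCF02} M. Charikar, K. Chen, M. Farach-Colton. Finding frequent items in data streams. ICALP 2002.
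\bibitem[CT06]{CT06} T. Cover, J. Thomas. \emph{Elements of Information Theory}, second edition. Wiley, 2006.
\bibitem[HLY19]{HLY19} K. Hosseini, S. Lovett, G. Yaroslavtsev. Optimality of linear sketching under modular updates. CCC 2019.
\bibitem[INW94]{INW94} R. Impagliazzo, N. Nisan, A. Wigderson. Pseudorandomness for network algorithms. STOC 1994.
\bibitem[JLY26]{JLY26} Jiang et al., 2026, as cited in \cite{WZ26}.
\bibitem[JST11]{JST11} H. Jowhari, M. Sa\u{g}lam, G. Tardos. Tight bounds for $L_p$ samplers, finding duplicates in streams, and related problems. PODS 2011.
\bibitem[JW13]{JW13} T. S. Jayram, D. Woodruff. Optimal bounds for Johnson--Lindenstrauss transforms and streaming problems with subconstant error. \emph{ACM Trans. Algorithms}, 2013.
\bibitem[JW18]{JW18} R. Jayaram, D. Woodruff. Perfect $L_p$ sampling in a data stream. FOCS 2018; arXiv:1808.05497.
\bibitem[JWZ22]{JWZ22} R. Jayaram, D. Woodruff, S. Zhou. Truly perfect samplers for data streams and sliding windows. PODS 2022.
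\bibitem[Kan75]{Kan75} M. Kanter. Stable densities under change of scale and total variation inequalities. \emph{Ann. Probab.}, 1975.
\bibitem[KNP+17]{KNP17} M. Kapralov, J. Nelson, J. Pachocki, Z. Wang, D. Woodruff, M. Yahyazadeh. Optimal lower bounds for universal relation, and for samplers and finding duplicates in streams. FOCS 2017.
\bibitem[KNW10]{KNW10} D. Kane, J. Nelson, D. Woodruff. On the exact space complexity of sketching and streaming small norms. SODA 2010.
\bibitem[MW10]{MW10} M. Monemizadeh, D. Woodruff. 1-pass relative-error $L_p$-sampling with applications. SODA 2010.
\bibitem[New91]{New91} I. Newman. Private vs.\ common random bits in communication complexity. \emph{Inform. Process. Lett.}, 1991.
\bibitem[Nis92]{Nis92} N. Nisan. Pseudorandom generators for space-bounded computation. \emph{Combinatorica}, 1992.
\bibitem[NN93]{NN93} J. Naor, M. Naor. Small-bias probability spaces: efficient constructions and applications. \emph{SIAM J. Comput.}, 1993.
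\bibitem[NP05]{NP05} \c{S}. Nacu, Y. Peres. Fast simulation of new coins from old. \emph{Ann. Appl. Probab.}, 2005.
\bibitem[Pei10]{Pei10} C. Peikert. An efficient and parallel Gaussian sampler for lattices. CRYPTO 2010.
\bibitem[PW24]{PW24} S. Pettie, D. Wang. A unified construction of streaming sketches via the L\'evy--Khintchine representation theorem. arXiv:2410.17426.
\bibitem[Spi96]{Spi96} D. Spielman. Linear-time encodable and decodable error-correcting codes. \emph{IEEE Trans. Inform. Theory}, 1996.
\bibitem[SW26]{SW26} W. Swartworth, D. Woodruff. Tight lower bounds for $\ell_2$ sampling. PODS 2026.
\bibitem[SWZ25]{SWZ25} W. Swartworth, D. Woodruff, S. Zhou. Perfect $L_p$ sampling with polylogarithmic update time. FOCS 2025; arXiv:2512.00632.
\bibitem[WXZ25]{WXZ25} D. Woodruff, S. Xie, S. Zhou. Perfect sampling in turnstile streams beyond small moments. arXiv:2504.07237.
\bibitem[WZ26]{WZ26} D. Woodruff, S. Zhou. Fast perfect $L_2$ sampling. arXiv:2610.38860.
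\end{thebibliography}

\end{document}
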